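\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{str}[thm]{Strategy}
\newtheorem{question}{Question}

\newcommand{\e}{\varepsilon}
\newcommand{\NC}{\mathcal{NC}_n^k}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}

\title{On the Non-$k$-Colourability Game\\ and the Random Graph Intuition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the non-$k$-colourability game, Maker and Breaker claim $1$ and $b$ edges of $K_n$ per round, and Maker tries to build a graph of chromatic number greater than $k$. We show that the threshold bias is $(1+o(1))\,n/(2k\ln k)$ as $k\to\infty$, which is the value predicted by the random graph. This closes the gap of a factor of about $5.8$ between the bounds of Hefetz, Krivelevich, Stojakovi\'c and Szab\'o. We obtain the same threshold under connected rules and in the Client-Waiter and Waiter-Client variants. The proofs also determine asymptotically, for large $b$, the largest clique that a player with $b$ edges per round can build against an opponent with one.
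\end{abstract}

\section{Introduction}

In a \emph{biased Maker-Breaker game} on $K_n$, as defined by Chv\'atal and Erd\H os~\cite{CE}, each round consists of Maker claiming one free edge and Breaker then claiming $b$ free edges, or all that remain. Maker wins as soon as she owns a member of a given family $\cF$ of edge sets, and Breaker wins if this never happens. The \emph{threshold bias} $b_{mb}(\cF)$ is the least $b$ for which Breaker has a winning strategy.

Much of the theory is guided by the \emph{random graph intuition}, which says that the threshold bias should be about the same whether the two players play perfectly or at random. It is known to give the right leading constant for the connectivity game, by Gebauer and Szab\'o~\cite{GS}, and for the Hamiltonicity game, by Krivelevich~\cite{Kri}. In both games Breaker's best plan is to isolate a vertex. In this paper we confirm the intuition for the chromatic number, where there is no such local obstruction.

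Let $\NC$ be the family of edge sets of subgraphs of $K_n$ that are not $k$-colourable. For large $k$, the random graph $G(n,p)$ ceases to be $k$-colourable at $p\approx 2k\ln k/n$, see~\cite{Luc,AN}. The predicted threshold bias is therefore $n/(2k\ln k)$. Hefetz, Krivelevich, Stojakovi\'c and Szab\'o~\cite{HKSS} found the right order of magnitude by proving that
\begin{equation}\label{eq-known}
 \left(\frac{\ln 2}{2}-o(1)\right)\frac{n}{k\ln k}\ \le\ b_{mb}(\NC)\ \le\ \big(2+o(1)\big)\frac{n}{k\ln k},
\end{equation}
where $n$ is large and the error terms vanish as $k\to\infty$. To our knowledge neither constant has been improved since.

The case $k=2$ is the odd cycle game. In their study of that game, Corsten, Mond, Pokrovskiy, Spiegel and Szab\'o~\cite{CMPSS} considered \emph{connected rules}, under which the edges of Maker have to form a connected graph at all times. Writing $b^c_{mb}$ for the resulting threshold, they asked whether $b^c_{mb}(\NC)\sim b_{mb}(\NC)$, see~\cite[Question~4]{CMPSS}. Our main result determines both thresholds for large $k$, and shows that the answer is positive as $k\to\infty$.

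\begin{thm}\label{thm-main}
For every $\e>0$ there is a constant $C$ such that, whenever $C\le k\le n/(C\ln n)$,
\[
 (1-\e)\frac{n}{2k\ln k}\ \le\ b^c_{mb}(\NC)\ \le\ b_{mb}(\NC)\ \le\ (1+\e)\frac{n}{2k\ln k}.
\]
\end{thm}

It is convenient to fix the bias and to ask what Maker's final graph $G$ looks like. Put $d=n/b$, which is roughly the average degree of $G$. A random graph of this density has independence number about $2b\ln d$ and chromatic number about $d/(2\ln d)$. We show that each player can do as well as this.

\begin{thm}\label{thm-maker}
For every $\e>0$ there is a constant $C$ such that the following holds for $C\le b\le n/C$.
\begin{enumerate}[(i)]
\item Maker can ensure that $\alpha(G)\le(2+\e)\,b\ln d$.
\item Even under connected rules, Maker can ensure that $\chi(G)\ge(1-\e)\,d/(2\ln d)$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm-breaker}
For every $\e>0$ there is a constant $C$ such that, for $C\le b\le n/C$, Breaker can ensure that $\chi(G)\le(1+\e)\,d/(2\ln d)$.
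\end{thm}

If $b=(c+o(1))\,n/(2k\ln k)$ for a constant $c>0$ and $k\to\infty$, then $d/(2\ln d)=(1/c+o(1))\,k$. Hence these two theorems imply Theorem~\ref{thm-main}.

At the end of the game, the independent sets of $G$ are exactly the cliques of Breaker. Since $\alpha(G)\ge n/\chi(G)$, we also obtain the asymptotic solution of the biased clique game.

\begin{cor}\label{cor-clique}
If $b\to\infty$ and $b=o(n)$, then the largest clique that a player claiming $b$ edges of $K_n$ per round can build against an opponent claiming one has $(2+o(1))\,b\ln(n/b)$ vertices.
\end{cor}

For fixed $b$, Beck~\cite[Open Problem~30.2]{BeckBook} proposed a formula for this clique size with leading term $2\ln n/\ln(1+1/b)$. Our results confirm that term up to a factor which tends to $1$ as $b$ grows. Lower bounds for fixed $b$ were studied by Beck~\cite{BeckBook} and Gebauer~\cite{Geb}. The standard upper bound, from Beck's biased Erd\H os--Selfridge criterion~\cite{Beck82}, is $(2+o(1))\,b\log_2 n$. The same change of base is responsible for the factor $\ln 2$ in~\eqref{eq-known}.

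Finally, we consider two variants in which Waiter repeatedly offers a set of free edges, Client keeps one of them and Waiter gets the others. In the \emph{Client-Waiter} game an offer has between $1$ and $b+1$ edges, and Client wants to own a member of $\cF$. In the \emph{Waiter-Client} game an offer has exactly $b+1$ edges, any final remainder goes to Waiter, and Client wants to avoid owning a member of $\cF$. The thresholds $b_{cw}(\cF)$ and $b_{wc}(\cF)$ are the least biases at which Waiter wins the first game and Client wins the second, respectively. Hefetz, Krivelevich and Tan~\cite{HKT} proved analogues of~\eqref{eq-known}, with constants $(\ln2)/2$ and $4$ for $b_{cw}$, and $(\ln 2)/4$ and $8e$ for $b_{wc}$. They left the asymptotic values open. We determine them for large $k$.

\begin{thm}\label{thm-cw}
For every $\e>0$, every $k\ge k_0(\e)$ and every $n\ge n_0(k,\e)$, both $b_{cw}(\NC)$ and $b_{wc}(\NC)$ lie between $(1-\e)\,n/(2k\ln k)$ and $(1+\e)\,n/(2k\ln k)$.
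\end{thm}

Throughout, graphs have vertex set $[n]=\{1,\dots,n\}$ and are identified with their edge sets. For $S\subseteq[n]$ we write $E(S)$ for the set of all pairs in $S$, and $G[S]$ for the subgraph of $G$ induced on $S$. An \emph{$s$-set} is a set of $s$ vertices.

\medskip\noindent\textbf{Outline.} Section~\ref{sec-maker} contains Maker's strategy and Section~\ref{sec-breaker} contains Breaker's. These two sections are independent of each other. In Section~\ref{sec-cw} we adapt both strategies to Client and Waiter, and Section~\ref{sec-remarks} lists some open questions.

\section{A strategy for Maker -- Proof of Theorem~\ref{thm-maker}}\label{sec-maker}

In Beck's potential argument~\cite{Beck82}, the weight of a set is multiplied by $1+x$ whenever Breaker places a fraction $x$ of his $b$ edges inside it. This agrees with the random graph when $x$ is small, and the loss comes from rounds in which $x$ is large. Such rounds reveal which vertices Breaker intends to use. Maker will exploit this by regularly regrouping the surviving sets according to a \emph{kernel} of revealed vertices, and by starting a new potential for each group. Outside the kernel nothing is lost. On the edges leaving the kernel we lose at most a factor of two, and we will see that this is exactly what we can afford.

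Fix $0<\e\le1$ and put
\[
 L=\ln d,\qquad s=\lceil(2+\e)bL\rceil,\qquad K=\lfloor\ln\min\{b,L\}\rfloor .
\]
In this section, asymptotic notation refers to $\min\{b,d\}\to\infty$, and all estimates are uniform over the course of the game. We have $K\to\infty$ and $s<n$, as well as
\[
 s^2/b\le4sL,\qquad \ln n=o(s),\qquad K^2=o(L),\qquad K^2\ln s=o(s).
\]
Since $s\ge b$, we also have
\begin{equation}\label{eq-binom}
 \ln\binom nj\le j\ln\frac ns+j\ln\frac{es}{j}\le jL+s\qquad\text{for }1\le j\le s,
\end{equation}
and the final bound holds for $j=0$ as well.

\emph{Time $t$} is the end of round $t$, and there are fewer than $n^2$ rounds. Let $B_\tau$ be the set of at most $b$ edges that Breaker claims in round $\tau$. For an edge set $H$, define
\[
 x_\tau(H)=\frac{|B_\tau\cap H|}{b}\in[0,1]\qquad\text{and}\qquad\Lambda_t(H)=\sum_{\tau\le t}\ln\big(1+x_\tau(H)\big).
\]
An $s$-set is \emph{alive} if it spans no edge of Maker. We first show that, for every $s$-set, the vertices revealed by Breaker come from a short list of possibilities.

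\begin{lemma}\label{lem-cover}
At every time $t$ there is a family $\cF_t$ of vertex sets with $\ln|\cF_t|=o(sL)$ such that every $s$-set $S$ has a subset $F(S)\in\cF_t$ satisfying
\[
 x_\tau\big(E(S\setminus F(S))\big)\le K^{-2}\qquad\text{for all }\tau\le t.
\]
\end{lemma}

\begin{proof}
Let $J=\lfloor\sqrt b/K\rfloor$. For $\tau\le t$ and $i\in[n]$, let $P_{\tau,i}$ be the set of vertices of degree at least $i$ in $B_\tau$. There are at most $n^3$ such sets. We claim that if a vertex set $N$ spans more than $b/K^2$ edges of $B_\tau$, then
\begin{equation}\label{eq-prefix}
 |P_{\tau,i}\cap N|\ge\max\big\{J,\ |P_{\tau,i}|/(4K^2)\big\}\qquad\text{for some }i.
\end{equation}
To see this, obtain $N'$ from $N$ by deleting $J$ vertices of largest degree in $B_\tau$. The deleted vertices span at most $b/(2K^2)$ edges, so
\[
 \sum_i|P_{\tau,i}\cap N'|=\sum_{v\in N'}\deg_{B_\tau}(v)>\frac b{2K^2}\ge\frac1{4K^2}\sum_i|P_{\tau,i}|.
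\]
Thus $|P_{\tau,i}\cap N'|>|P_{\tau,i}|/(4K^2)$ for some $i$. This set $P_{\tau,i}$ meets $N'$, and therefore it also contains the $J$ deleted vertices. This proves~\eqref{eq-prefix}.

Now start with $N=S$. While $N$ spans more than $b/K^2$ edges of some $B_\tau$ with $\tau\le t$, replace $N$ by $N\setminus P_{\tau,i}$ with $i$ as in~\eqref{eq-prefix}. Let $F(S)$ be the set of all removed vertices. By~\eqref{eq-prefix}, it is contained in a union of at most $s/J$ of the sets $P_{\tau,i}$, of total size at most $4K^2s$. Let $\cF_t$ consist of all subsets of such unions. Then
\[
 \ln|\cF_t|\le \frac sJ\ln(n^3+1)+4K^2s=o(sL),
\]
where we used $\ln n=\ln b+L$ and $K\le\ln b$.
\end{proof}

Next we group the alive sets into classes that are well spread outside a common kernel. The greedy procedure we use comes from work on sunflowers~\cite{ALWZ} and spread approximations~\cite{KZ}.

\begin{lemma}\label{lem-classes}
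At every time $t$, the alive $s$-sets can be partitioned into $c_t\le e^{o(sL)}$ non-empty classes, where each class $\cS$ has a \emph{kernel} $T\subseteq[n]$ and an integer \emph{level} $\lambda$ with the following properties.
\begin{enumerate}[(a)]
\item Every $S\in\cS$ satisfies $F(S)\subseteq T\subseteq S$.
\item Every $S\in\cS$ satisfies $\lfloor\Lambda_t(E(S)\setminus E(T))\rfloor=\lambda$.
\item Every $U\subseteq[n]\setminus T$ is contained in at most $s^2K^{-2|U|}|\cS|$ members of $\cS$.
\end{enumerate}
\end{lemma}

\begin{proof}
Only levels $0\le\lambda<s^2$ can occur. Let $\cA\ne\emptyset$ be the family of alive sets that have not yet been put into a class, and let $\cA(T,\lambda)$ consist of those members of $\cA$ that satisfy (a) and (b). Choose $T$ and $\lambda$ to maximise $K^{2|T|}|\cA(T,\lambda)|$, and let $\cS=\cA(T,\lambda)$ be the next class.

A member of $\cS$ that contains $U$ belongs to one of the $s^2$ families $\cA(T\cup U,\lambda')$. By maximality, each of these has size at most $K^{-2|U|}|\cS|$. This gives (c).

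The families $\cA(F,\lambda')$ with $F\in\cF_t$ cover $\cA$. So maximality also gives $|\cS|\ge\theta|\cA|$, where $\theta^{-1}=K^{2s}s^2|\cF_t|=e^{o(sL)}$. Initially $|\cA|\le n^s$, and hence the procedure ends after at most $\theta^{-1}s\ln n+1$ steps.
\end{proof}

We describe Maker's potential in terms of bets. A \emph{bet} placed at time $t$ consists of an edge set $H$ containing no edge of Maker, together with a \emph{stake} $w>0$. Its \emph{value} at time $t'\ge t$ is
\[
 w\prod_{t<\tau\le t'}\big(1+x_\tau(H)\big)
\]
as long as Maker has no edge in $H$, and is $0$ afterwards. The \emph{load} of an edge is the total value of the bets that contain it.

\begin{str}\label{str-maker}
Maker always claims a free edge of maximum load, where bets are placed as follows.
\begin{enumerate}[(i)]
\item At time $0$, for every $0\le m\le s$, every $(s-m)$-set $T$ and every sequence $S_1,\dots,S_K$ of alive $s$-sets containing $T$, she bets on $\bigcup_iE(S_i)\setminus E(T)$ with stake
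\[
 w_m=(s+1)^{-1}\binom n{s-m}^{-1}\binom nm^{-K}.
\]
\item At every time $t\ge1$ she fixes a partition as in Lemma~\ref{lem-classes}. For every class $\cS$ and every $S\in\cS$, she bets on $E(S)$ with stake $1/(n^2c_t|\cS|)$.
\end{enumerate}
\end{str}

The stakes add up to at most $2$ over the whole game. If Maker claims an edge of load $\omega$, then the total value of the bets drops by $\omega$. All free edges then have load at most $\omega$, so Breaker's reply raises the total value by at most $|B_\tau|\,\omega/b\le\omega$. Hence the total value never exceeds $2$. With Section~\ref{sec-cw} in mind, we will only use the weaker statement that
\begin{equation}\label{eq-total}
 \text{the total value of all bets is at most $2n^2$ at all times.}
\end{equation}

The bets of type (i) bound the size of each class. They involve $K$ extensions of the same kernel, so that the cost of not knowing the kernel in advance is divided by $K$.

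\begin{lemma}\label{lem-size}
Assume~\eqref{eq-total}. Let $\cS$ be a class at time $t$ with kernel $T$ and level $\lambda$, and let $m=s-|T|$. Then
\[
 \ln|\cS|+\lambda\le mL+o(sL).
\]
\end{lemma}

\begin{proof}
Choose $S_1,\dots,S_K\in\cS$ independently and uniformly at random. Put $H_i=E(S_i)\setminus E(T)$ and $H=\bigcup_iH_i$.

\begin{claim}\label{claim-z}
If $z\colon E(K_n)\to[0,1]$ satisfies $\sum_ez(e)\le s^2/2$, then $\EE\sum_{e\in H_j}z(e)\le3s^2/K^2$ for each $j$.
\end{claim}

\begin{proof}\renewcommand{\qedsymbol}{$\blacksquare$}
Let $y_v=\min\{1,s^{-1}\sum_{e\ni v}z(e)\}$, so that $\sum_vy_v\le s$, and let $X=\sum_{v\in S_j\setminus T}y_v$. Every edge of $H_j$ has an endpoint $v\in S_j\setminus T$, and the edges of $H_j$ at $v$ have total weight at most $sy_v$. Thus $\sum_{e\in H_j}z(e)\le sX$. Using $e^y\le1+2y$ on $[0,1]$ and Lemma~\ref{lem-classes}~(c), we get
\[
 \EE\,e^X\le\sum_{U\subseteq[n]\setminus T}\PP(U\subseteq S_j)\prod_{v\in U}2y_v\le s^2\prod_v\Big(1+\frac{2y_v}{K^2}\Big)\le s^2e^{2s/K^2}.
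\]
By Jensen's inequality, $\EE X\le2\ln s+2s/K^2\le3s/K^2$.
\end{proof}

For $x,y\ge0$ we have $(1+x)(1+y)\le(1+x+y)e^{xy}$. By induction,
\[
 \ln\Big(1+\sum_i a_i\Big)\ge\sum_i\ln(1+a_i)-\sum_{i<j}a_ia_j\qquad\text{for all }a_1,\dots,a_K\ge0.
\]
Moreover, $0\le\sum_ix_\tau(H_i)-x_\tau(H)\le\sum_{i<j}x_\tau(H_i\cap H_j)$, and $\ln(1+x)$ is $1$-Lipschitz for $x\ge0$. Summing over the rounds and using Lemma~\ref{lem-classes}~(b) gives
\begin{equation}\label{eq-union}
 \Lambda_t(H)\ge K\lambda-\sum_{i<j}\bigg(\frac{|H_i\cap H_j|}b+\sum_{\tau\le t}x_\tau(H_i)\,x_\tau(H_j)\bigg).
\end{equation}
Given $S_i$, each of the two terms in the bracket has the form $b^{-1}\sum_{e\in H_j}z(e)$. For the first term, $z$ is the indicator function of $H_i$. For the second, $z(e)=x_\tau(H_i)$ if $e\in B_\tau$ with $\tau\le t$, and $z(e)=0$ otherwise. In both cases $\sum_ez(e)\le|H_i|\le s^2/2$. Claim~\ref{claim-z} and~\eqref{eq-union} therefore give $\EE\,\Lambda_t(H)\ge K\lambda-3s^2/b$.

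All members of $\cS$ are alive at time $t$, so the bet on $(T,S_1,\dots,S_K)$ then has value $w_me^{\Lambda_t(H)}$. By~\eqref{eq-total} and Jensen's inequality,
\[
 2n^2\ge w_m|\cS|^K\,\EE\,e^{\Lambda_t(H)}\ge w_m|\cS|^Ke^{K\lambda-3s^2/b}.
\]
Taking logarithms and using~\eqref{eq-binom}, we obtain
\[
 \ln|\cS|+\lambda\le\ln\binom nm+O(sL/K)\le mL+o(sL).\qedhere
\]
\end{proof}

We state the main step in a form that also applies to the other games.

\begin{prop}\label{prop-maker}
Suppose that bets are placed as in Strategy~\ref{str-maker} and that~\eqref{eq-total} holds. Suppose also that the edges lying neither in Maker's final graph $G$ nor in any $B_\tau$ form a graph of maximum degree at most $bL^{2/3}$. If $\min\{b,d\}$ is large enough, then $\alpha(G)<s$.
\end{prop}

\begin{proof}
Assume that some $s$-set $S$ is alive at the end. Then all but $o(s^2)$ edges of $E(S)$ lie in $\bigcup_\tau B_\tau$. Let $\gamma=\e/10$, and let $t$ be minimal such that at most $\gamma^2s^2$ edges of $E(S)$ lie in $\bigcup_{\tau>t}B_\tau$. Then $t\ge1$, and the number of these edges exceeds $\gamma^2s^2-b$.

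Let $\cS$ be the class of $S$ at time $t$, and let $T$ be its kernel. Put $N=S\setminus T$, $m=|N|$ and $H=E(S)\setminus E(T)$. The bet placed on $E(S)$ at time $t$ has final value at most $2n^2$, so
\[
 \sum_{\tau>t}\ln\big(1+x_\tau(E(S))\big)\le\ln\big(2n^4c_t|\cS|\big)=\ln|\cS|+o(sL).
\]
Together with Lemma~\ref{lem-classes}~(b) and Lemma~\ref{lem-size}, this yields
\begin{equation}\label{eq-key}
 \sum_{\tau\le t}\ln\big(1+x_\tau(H)\big)+\sum_{\tau>t}\ln\big(1+x_\tau(E(S))\big)\le mL+o(sL).
\end{equation}
Since $\ln(1+x)\ge x/2$ on $[0,1]$, the second sum is at least $(\gamma^2s^2-b)/(2b)\ge\gamma^2sL-1$. Hence
\begin{equation}\label{eq-m}
 m\ge\gamma^2s/2.
\end{equation}

Call an edge of $E(N)$ \emph{light} if it lies in some $B_\tau$ with $\tau\le t$ and $x_\tau(H)\le1/K$. At most $Ks^2/b$ rounds $\tau\le t$ have $x_\tau(H)>1/K$. Since $N\subseteq S\setminus F(S)$, each of them contains at most $b/K^2$ edges of $E(N)$. The number of edges of $E(N)$ that are not light is therefore at most
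\[
 s^2/K+\gamma^2s^2+o(s^2)\le2\gamma^2s^2.
\]
It is also at most $m^2/2$. So it is at most $\gamma ms$, the geometric mean of these two bounds.

The left-hand side of~\eqref{eq-key} is at least $\sum_\tau\ln(1+x_\tau(H))$, summed over all rounds. Divide each summand equally among the edges of $B_\tau\cap H$. Every such edge receives at least $1/(2b)$, and every light edge receives at least $(1-1/K)/b$. Counting the edges between $T$ and $N$ at the first rate and the light edges at the second, we find that
\[
 mL+o(sL)\ge\frac1b\left(\frac{m(s-m)}2+\frac{m^2}2-\gamma ms-o(s^2)\right)=\Big(\frac12-\gamma\Big)\frac{ms}b-o(sL).
\]
By~\eqref{eq-m}, dividing by $mL$ gives
\[
 1+o(1)\ge(1/2-\gamma)(2+\e)\ge1+\e/5,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-maker}]
Part (i) follows from Proposition~\ref{prop-maker}, since Strategy~\ref{str-maker} guarantees~\eqref{eq-total}.

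For part (ii), Maker first grows a tree with $n-b$ vertices. This is possible because a tree with $j<n-b$ vertices has more than $jb$ edges of $K_n$ leaving it, while Breaker has only claimed $(j-1)b$ edges. After this phase at most $2bn$ edges have been claimed, so at most $4n/\sqrt L$ vertices meet more than $b\sqrt L$ of them. The other vertices of the tree form a set $V'$ of size $n'=(1-o(1))n$.

Maker now follows Strategy~\ref{str-maker} on the complete graph on $V'$ until it has no free edges left. She restarts the count of rounds and ignores Breaker's edges outside $E(V')$. All her moves touch the tree and are thus legal. Proposition~\ref{prop-maker} applies with $n'$ in place of $n$, and gives
\[
 \chi(G)\ge\frac{n'}{\alpha(G[V'])}\ge\frac{(1-o(1))\,n}{(2+\e)\,b\ln d}\ge(1-\e)\frac d{2\ln d}.\qedhere
\]
\end{proof}

\section{A strategy for Breaker -- Proof of Theorem~\ref{thm-breaker}}\label{sec-breaker}

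Breaker's potential will be the probability that he loses if the free edges are handed to Maker at random, and he will always claim the edge with the largest influence on that probability. This rule is optimal in the random-turn games of Peres, Schramm, Sheffield and Wilson~\cite{PSSW}. Nenadov~\cite{Nen} recently used such a potential to show that Waiter can force any increasing property of a random set, at the cost of a constant factor in the bias.

The difficulty for us is that Breaker's own $b$ edges may increase the influence of the edge that Maker claims next. To prevent this, he imagines a random partition of the vertices, which is never revealed, and plans to give each part its own colours. This costs almost nothing in the chromatic number. However, it makes each edge so unlikely to matter that a whole turn can barely increase any influence.

Fix $\delta=\min\{\e/30,1/100\}$, and assume that $b$ and $d$ are large in terms of $\delta$. Put
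\[
 p=\frac{1+10\delta}b,\qquad q=(1+20\delta)\frac d{2\ln d},\qquad
 r=\begin{cases}\lceil8/\delta\rceil&\text{if }b\ge\ln^3n,\\ \lceil n^\delta\rceil&\text{otherwise.}\end{cases}
\]
Place each vertex independently and uniformly in one of the parts $V_1,\dots,V_r$. Call an edge \emph{relevant} if it lies inside a part, and let $R$ be the set of relevant edges. Let $\Gamma$ be a copy of $G(n,p)$ that is independent of the partition.

\begin{lemma}\label{lem-relevant}
Every set $W$ of at most $b+1$ edges satisfies $\PP(|W\cap R|>\delta b)\le n^{-6}$.
\end{lemma}

\begin{proof}
We may assume that $|W|=b+1$. Suppose first that $b\ge\ln^3n$, and sample $j=\lceil9\ln n\rceil$ edges of $W$ independently and uniformly. Condition on the edges sampled so far and on the parts of their endpoints. The next edge has both ends among those endpoints with probability at most $2j^2/b\le\delta/8$. Otherwise it is relevant with probability $1/r\le\delta/8$. Hence
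\[
 \EE\left(\frac{|W\cap R|}{b+1}\right)^j\le(\delta/4)^j,
\]
and Markov's inequality bounds the probability in question by $2^{-j}\le n^{-6}$.

If $b<\ln^3n$, let $j=\lceil(7/\delta)^2\rceil\le\delta b$. Any $j$ distinct edges contain a forest with at least $\sqrt j$ edges, so they are all relevant with probability at most $r^{-\sqrt j}\le n^{-7}$. There are at most $(b+1)^j\le n$ ways to choose them from $W$.
\end{proof}

We need the upper bound on the chromatic number of random graphs due to Bollob\'as~\cite{Bol} and \L uczak~\cite{Luc}. We use the following form, which is equivalent to the usual statement for $p\to0$ and $Np\to\infty$.

\begin{thm}[Bollob\'as, \L uczak]\label{thm-gnp}
For every $\gamma>0$ there is a constant $C_\gamma$ such that, if $C_\gamma/N\le p\le1/C_\gamma$, then with probability at least $1-\gamma$ we have
\[
 \chi(G(N,p))\le(1+\gamma)\frac{Np}{2\ln(Np)}.
\]
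\end{thm}

Given the partition, call a graph $G$ \emph{bad} if $\sum_i\chi(G[V_i])>q$. If there is a partition for which $G$ is not bad, then $\chi(G)\le q$.

\begin{lemma}\label{lem-start}
The graph $\Gamma$ is bad with probability at most $1/10$.
\end{lemma}

\begin{proof}
By Chernoff's bound, with probability at least $19/20$ every part has at most $N=\lceil(1+\delta)n/r\rceil$ vertices. We have $rNp\le(1+12\delta)d$ and $Np\ge d/r\ge d^{1-2\delta}$. Therefore
\[
 h=(1+2\delta)\frac{Np}{2\ln(Np)}
\]
satisfies $rh\le q$, and it suffices to show that $\PP(\chi(G(N,p))>h)\le1/(20r)$.

If $b\ge\ln^3n$, then $r$ is a constant and this follows from Theorem~\ref{thm-gnp}. Otherwise we apply Theorem~\ref{thm-gnp} with $\gamma=\delta$ and use the concentration inequality of Shamir and Spencer~\cite{SS}. It says that $\chi(G(N,p))$ deviates from its mean by more than $u\sqrt N$ with probability at most $2e^{-u^2/2}$. Taking $u=\ln n$ proves the bound, since in this case $\sqrt N\ln n=o(h)$ and $e^{-u^2/2}=o(1/r)$.
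\end{proof}

In the next steps we use only two properties of badness. For a given partition, it is preserved by adding edges, and it depends only on the relevant edges.

A \emph{position} is a pair $(M,Y)$ of disjoint edge sets, which represent Maker's edges and the free edges. Its potential is
\[
 \Psi(M,Y)=\PP\big(M\cup(Y\cap\Gamma)\text{ is bad}\big),
\]
where both the partition and $\Gamma$ are random. An edge $e\notin M$ is \emph{pivotal} for $(M,Y)$ if the graph $M\cup((Y-e)\cap\Gamma)$ is not bad, but becomes bad when $e$ is added. The \emph{influence} $I_e(M,Y)$ is the probability of this event. We allow $e\notin Y$ here. Directly from the definitions,
\begin{align}
 \Psi(M+e,Y-e)&=\Psi(M,Y-e)+I_e(M,Y)&&\text{for }e\notin M,\label{eq-add}\\
 \Psi(M,Y-e)&=\Psi(M,Y)-p\,I_e(M,Y)&&\text{for }e\in Y.\label{eq-remove}
\end{align}

\begin{lemma}\label{lem-stable}
Let $(M,Y)$ be a position and let $W\subseteq Y$ have at most $b+1$ edges. For $e\notin M$, let $J_e(W)$ be the probability that $e$ is pivotal for $(M,Y)$ and $(W-e)\cap R\cap\Gamma=\emptyset$. Then
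\begin{enumerate}[(a)]
\item $I_e(M,Y)\ge J_e(W)\ge(1-2\delta)\,I_e(M,Y\setminus W)-n^{-6}$, and
\item $\Psi(M,Y)-\Psi(M,Y\setminus W)\ge p\sum_{e\in W}J_e(W)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first inequality in (a) is trivial. For the second, expose the partition and $\Gamma\setminus W$. This determines $W\cap R$ and whether $e$ is pivotal for $(M,Y\setminus W)$. If $|W\cap R|\le\delta b$, then $W\cap R\cap\Gamma$ is empty with conditional probability at least $1-p\delta b\ge1-2\delta$. In that event, $e$ is pivotal for $(M,Y)$ if and only if it is pivotal for $(M,Y\setminus W)$. Now (a) follows from Lemma~\ref{lem-relevant}.

For (b), let $e\in W$. The event defining $J_e(W)$ is independent of the event $e\in\Gamma$, so their intersection $A_e$ has probability $pJ_e(W)$. Pivotal edges are relevant, so $A_e$ implies that $W\cap R\cap\Gamma=\{e\}$. The events $A_e$ are therefore disjoint. On each of them $M\cup(Y\cap\Gamma)$ is bad, while $M\cup((Y\setminus W)\cap\Gamma)$ is not.
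\end{proof}

\begin{str}\label{str-breaker}
Let $M$ be the set of all edges of Maker except her first, and let $Y$ be the set of free edges. Breaker claims the edges of each turn one at a time. He always takes an edge $e\in Y$ that maximises $I_e(M,Y)$, and then updates $Y$.
\end{str}

\begin{proof}[Proof of Theorem~\ref{thm-breaker}]
Before Breaker's first turn we have $\Psi\le1/10$ by Lemma~\ref{lem-start}. By~\eqref{eq-remove}, his moves never increase $\Psi$.

Consider a turn of Breaker that is followed by a move of Maker. Suppose that he starts from $(M,Y_0)$ and claims $e_1,\dots,e_b$, and let $Y_i=Y_{i-1}-e_i$. Let $e\in Y_b$ be Maker's reply, and put $I=I_e(M,Y_b)$. The choice of $e_i$ and Lemma~\ref{lem-stable}~(a), applied with $W=\{e_i,\dots,e_b\}$, give
\[
 I_{e_i}(M,Y_{i-1})\ge I_e(M,Y_{i-1})\ge(1-2\delta)I-n^{-6}.
\]
By~\eqref{eq-remove}, Breaker's turn lowers $\Psi$ by at least
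\[
 pb\big((1-2\delta)I-n^{-6}\big)\ge I-2n^{-6}.
\]
By~\eqref{eq-add} and~\eqref{eq-remove}, Maker's reply raises it by at most $I$.

There are fewer than $n^2$ rounds, so the final position satisfies $\Psi(M,\emptyset)<1$. Hence there is a partition for which $M$ is not bad. Maker's first edge requires at most one further colour, and so
\[
 \chi(G)\le q+1\le(1+\e)\frac d{2\ln d}.\qedhere
\]
\end{proof}

\section{Strategies for Client and Waiter -- Proof of Theorem~\ref{thm-cw}}\label{sec-cw}

In this section $G$ is Client's final graph. We assume that $C\le d\le D$, where $C$ is large in terms of $\e$, the constant $D$ is arbitrary, and $n$ is large in terms of $\e$ and $D$. Theorem~\ref{thm-cw} follows from the next three lemmas in the same way as Theorem~\ref{thm-main} follows from Theorems~\ref{thm-maker} and~\ref{thm-breaker}. The Client-Waiter half of the first lemma can also be obtained from a known criterion for Client, see~\cite[Section~2]{HKT}.

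\begin{lemma}
Client in the Client-Waiter game, and Waiter in the Waiter-Client game, can ensure that $\alpha(G)\le(2+\e)\,b\ln d$.
\end{lemma}

\begin{proof}
Place bets as in Strategy~\ref{str-maker}, with Client's edges in the role of Maker's and with $B_\tau$ the set of edges that Client rejects in round $\tau$. At most $b$ edges are never offered, so by Proposition~\ref{prop-maker} it suffices to maintain~\eqref{eq-total}.

In the Client-Waiter game, Client keeps an offered edge of maximum load. As before, the total value of the existing bets does not increase during a round.

In the Waiter-Client game, let $Z$ be the current total value, and suppose that $j\ge1$ offers remain. Waiter sorts the free edges by load and forms $j$ consecutive blocks of size $b+1$. All loads lie in $[0,Z]$, so in some block they differ by at most $Z/j$. He offers that block. If Client keeps an edge of load $\omega$, then the total value becomes at most
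\[
 Z-\omega+(\omega+Z/j)=(1+1/j)Z.
\]
The product of the factors $1+1/j$ over the whole game is at most $n^2$, and the stakes add up to at most $2$. This gives~\eqref{eq-total}.
\end{proof}

For the upper bounds we use the notation of Section~\ref{sec-breaker}, with $M$ the set of all edges of Client. Since $d\le D$, we have $r=\lceil8/\delta\rceil$. Suppose that $W$ is offered in position $(M,Y)$ and that Client keeps $e$. By~\eqref{eq-add} and Lemma~\ref{lem-stable}~(b), the potential increases by at most
\begin{equation}\label{eq-offer}
 I_e(M,Y\setminus W)-p\sum_{f\in W}J_f(W).
\end{equation}

\begin{lemma}
In the Waiter-Client game, Client can ensure that $\chi(G)\le(1+\e)\,d/(2\ln d)$.
\end{lemma}

\begin{proof}
Client keeps an edge $e\in W$ that minimises $I=I_e(M,Y\setminus W)$. By Lemma~\ref{lem-stable}~(a), the quantity~\eqref{eq-offer} is at most
\[
 I-p(b+1)\big((1-2\delta)I-n^{-6}\big)\le2n^{-6}.
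\]
Hence $\Psi<1$ at the end of the game, and $\chi(G)\le q$.
\end{proof}

In the last case Waiter needs an offer on which all of Client's choices are about equally harmless. As in~\cite{Nen}, he finds it by sampling from a large set of edges of similar influence.

\begin{lemma}
In the Client-Waiter game, Waiter can ensure that $\chi(G)\le(1+\e)\,d/(2\ln d)$.
\end{lemma}

\begin{proof}
In this proof we also call a graph bad if some set of $u$ vertices, where $1\le u\le\ln^4n$, spans at least $3u/2$ of its relevant edges. This preserves the two properties of badness that we used. Since $p=O(1/n)$, a union bound shows that $\Gamma$ contains such a set with probability at most $\sum_{u\le\ln^4n}\big(O(\sqrt{u/n})\big)^u=o(1)$. Thus $\Psi\le1/5$ initially. Waiter plays in two phases.

\medskip\noindent\emph{Phase 1} lasts while $|Y|\ge b\ln^3n$. Put the free edges of influence at most $n^{-3}$ into one group. Split the others into $O(\ln n)$ groups, in each of which the influences differ by a factor of at most $1+\delta$. Some group contains a set $Q$ of size $\ell b$, where $\ell=\lceil\ln^{3/2}n\rceil$. If $I$ denotes the largest influence in $Q$, then
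\[
 (1-\delta)I-n^{-3}\le I_f(M,Y)\le I\qquad\text{for all }f\in Q.
\]
By Lemma~\ref{lem-relevant}, we have $|Q\cap R|\le\delta\ell b$ with probability at least $1-\ell n^{-6}$. Chernoff's bound then shows that $|Q\cap R\cap\Gamma|\le2\delta\ell$ with probability at least $1-n^{-3}$.

Let $W$ be a uniformly random $(b+1)$-subset of $Q$. Given that $f\in W$, any other edge of $Q$ lies in $W$ with probability $b/(\ell b-1)\le3/(2\ell)$. Consequently
\[
 \EE\big[J_f(W)\mid f\in W\big]\ge(1-3\delta)\big(I_f(M,Y)-n^{-3}\big)\ge(1-4\delta)I-2n^{-3}.
\]
Waiter can therefore offer a set $W\subseteq Q$ with
\[
 p\sum_{f\in W}J_f(W)\ge p(b+1)\big((1-4\delta)I-2n^{-3}\big)\ge(1+5\delta)I-4n^{-3}.
\]
On the other hand, by Lemma~\ref{lem-stable}~(a), every $e\in W$ satisfies
\[
 I_e(M,Y\setminus W)\le\frac{I+n^{-6}}{1-2\delta}\le(1+5\delta)I+n^{-3}.
\]
So~\eqref{eq-offer} is at most $5n^{-3}$, and Phase~1 ends in a position with $\Psi(M,\emptyset)\le\Psi(M,Y)<1$. Fix a partition for which this graph $M$ is not bad.

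\medskip\noindent\emph{Phase 2} disposes of the fewer than $b\ln^3n$ remaining edges. Every subgraph of $Y$ has a vertex of degree at most $\sqrt{2|Y|}\le b/2$. So we can order the vertices such that each has at most $b/2$ free edges going to earlier vertices. These edges form a star at each vertex. Waiter packs the stars, without splitting any, into offers of size at most $b$, all but one of which have size at least $b/2$.

Client keeps at most one edge from each star. She therefore receives a forest with at most $2\ln^3n+1$ edges. Let $U$ be the set of their endpoints, so that $|U|\le\ln^4n$. Since $M$ is not bad, each graph $M[U\cap V_i]$ is $2$-degenerate and hence $3$-colourable. Combining this with a $2$-colouring of the forest gives $\chi(G[U])\le6r$. Outside $U$ the graphs $G$ and $M$ agree, so
\[
 \chi(G)\le q+6r\le(1+\e)\frac d{2\ln d}.\qedhere
\]
\end{proof}

\section{Concluding remarks and open questions}\label{sec-remarks}

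Our error terms vanish only as $k\to\infty$, so we do not determine the leading constant for any fixed $k$. In particular, we do not settle the question of Bednarska and Pikhurko~\cite{BP} whether the odd cycle game has threshold $(1/2-o(1))\,n$. For $k=2$ the random graph intuition is wrong, since it predicts a threshold of at least about $n$, while Breaker prevents all cycles with bias $n/2$~\cite{BP}. It would be interesting to know how far the agreement for large $k$ extends. The $k$-colourability threshold of the random graph lies at average degree $2k\ln k-O(\ln k)$, see~\cite{AN}.

\begin{question}
For fixed $k$ and large $n$, what is the order of magnitude of $n/b_{mb}(\NC)-2k\ln k$ as a function of $k$?
\end{question}

Theorem~\ref{thm-maker}~(i) depends on Maker claiming few edges per round. Suppose that she claims $a$ edges, where $a$ and $b$ are fixed. Gebauer~\cite{Geb} showed that Breaker can then build a clique with $(1-o(1))\,b\ln n/\ln(a+1)$ vertices. For $a\ge3$ and large $b$ this exceeds the value predicted by the random graph, which is about $(2b/a)\ln n$. Our proof breaks down at exactly this point. The factor $1+x$ becomes $1+ax$, and the inequality $\ln(1+ax)\ge ax/2$ holds on all of $[0,1]$ only for $a\in\{1,2\}$. This suggests that Breaker has no third way of building large cliques.

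\begin{question}
Let $a$ be fixed, and let $b\to\infty$ with $b=o(n)$. Does the largest clique that Breaker can build have
\[
 (1+o(1))\max\left\{\frac2a,\ \frac1{\ln(a+1)}\right\}b\ln\frac nb
\]
vertices?
\end{question}

Finally, both of our strategies need the bias to be large. For bounded bias the random graph suggests the following.

\begin{question}
For fixed $b$, is the largest chromatic number that Maker can guarantee equal to $(1+o(1))\,n\ln(1+1/b)/(2\ln n)$?
\end{question}

\end{document}
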